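\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,array}
\usepackage{hyperref}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NInf}{\mathbb{N}_{\infty}}
\newcommand{\Cantor}{\Two^{\N}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\WLPO}{\mathrm{WLPO}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\code}[1]{\ulcorner{#1}\urcorner}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
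\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\title{Searching compact ordinals along a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Escard\'o has shown that each Brouwer code, and more generally each
  code of a certain inductive-recursive universe, denotes a
  trichotomous ordinal densely embedded in an ordinal that can be
  searched for least elements of complemented subsets. The code tells
  the isolated points of the image from its limit points, and for
  Brouwer codes the searchable ordinal is totally separated. We give
  a simpler proof of these results. To search a sum, we solve the
  problem in the fibers over a dense part of the base, extend the
  solutions to a section, and search the base once. The same extension
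  formula gives total separatedness and identifies the limit points.
  This removes the need for the micro-Tychonoff theorem, its version
  for infima, and the corecursive coding of delayed sequences. We work
  in Martin-L\"of type theory with function extensionality.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{root} of a function $p : X \to \Two$ is a point at which it
takes the value~$0$. The type $X$ is \emph{compact} if roots can
always be found or ruled out:
\[
  \textstyle\prod_{p : X \to \Two}\,
  \big((\Sigma_{x:X}\, p\,x = 0) + (\prod_{x:X}\, p\,x = 1)\big).
\]
For $X = \N$ this is the non-constructive principle $\LPO$. But the
type $\NInf$ of decreasing binary sequences is compact
constructively~\cite{Esc13}, although it contains a copy of
$\N + \One$ with empty complement. So the classical ordinal
$\omega + 1$ has a discrete form and a compact form.

The main result of Escard\'o's paper~\cite{Esc26} extends this picture
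to two systems of ordinal codes, the Brouwer codes and an
inductive-recursive universe. A code $c$ of either system determines
maps $\iota_c : \Delta c \to \K c$ and $\ell_c : \Delta c \to \Two$
with the following properties.
\begin{enumerate}
\item $\Delta c$ is a trichotomous ordinal with a top, and a retract
  of~$\N$.
\item $\K c$ is a compact ordinal with a top. Its complemented subsets
  have infima, and the non-empty ones have least elements.
\item $\iota_c$ is an embedding that preserves and reflects the order,
  and no point lies outside its image.
\item $\iota_c\,d$ is isolated if $\ell_c\,d = 0$, and is a limit
  point if $\ell_c\,d = 1$.
\item If $c$ is a Brouwer code, then $\K c$ is a retract of $\Cantor$
  and is totally separated.
\end{enumerate}
See Theorems 6.7, 6.20, 6.23, 6.32, 7.2, 7.5 and 7.16 of~\cite{Esc26}.
We prove all five statements, for the same objects, as
Theorems~\ref{thm:brouwer} and~\ref{thm:E} below. No result
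of~\cite{Esc26} is assumed.

The difficulty lies in the \emph{extended sum}
\[
  \textstyle\Sigma_{x:X}\,\prod_{(d,r) : j^{-1}(x)} Y_d
\]
of a family $(Y_d)_{d:D}$ along an embedding $j : D \to X$, because we
cannot decide whether $x$ is in the image of~$j$. The proof
in~\cite{Esc26} shows that the fiber over every $x$ is nevertheless
compact, by a Tychonoff theorem for products indexed by a proposition,
and then uses closure of compactness under sums. Infima are obtained
from stronger versions of both steps.

Our proof never searches the fiber over a general point. Any
$y : \prod_d Y_d$ determines a section of the extended family, by the
formula
\[
  \hat y\,x\,(d,r) = y_d .
\]
Given $p$, we let $y_d$ be the result of searching $Y_d$, and we
search $X$ for a root of $x \mapsto p\,(x,\hat y\,x)$. Correctness is
a $\neg\neg$-stable statement, and so it only has to be checked over
the image of~$j$, where it is immediate. The same formula proves~(4),
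because a section embeds the base into the sum. It also proves~(5),
because for Brouwer codes $(x,y) \mapsto (x,\hat y\,x)$ is a
retraction.

We also simplify the proof that the sums are ordinals. Extensionality
is not preserved by lexicographic sums constructively, by an example
of Shulman~\cite[Remark~5.15]{Esc26}, and three sufficient conditions
are treated separately in~\cite{Esc26}. We use instead the stronger
property that incomparable points are equal, which all lexicographic
sums preserve.

The codes, their interpretations and the statements are due to
Escard\'o~\cite{Esc26}. The search of $\NInf$, the method of checking
boolean equations on a dense subset, and the squashed sums that
preceded extended sums come from his earlier paper~\cite{Esc13}, and
the extension of families comes from~\cite{Esc21}. Choosing the second
coordinate as a function of the first and then searching for the first
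is the product of selection functions, or backward induction, as
studied by Escard\'o and Oliva~\cite{EO10}. The point $\hat y\,x$ is
essentially the witness built in the proof of the micro-Tychonoff
theorem, so we do not claim a new search algorithm. Our contribution
is the shorter verification, and the use of the one section $\hat y$
for (2), (4) and~(5).

\subsection*{Organization}
Section~\ref{sec:prelim} collects basic facts about density and
ordinals. Section~\ref{sec:search} contains the search argument.
Section~\ref{sec:comp} proves a closure theorem for properties
(1)--(4). Sections~\ref{sec:brouwer} and~\ref{sec:E} apply it to the
two systems of codes. Section~\ref{sec:discussion} compares the two
proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Type theory}

We use intensional Martin-L\"of type theory with function
extensionality, and the vocabulary of~\cite{HoTT}. The phrases ``or''
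and ``there is'' mean $+$ and $\Sigma$, so that making choices
requires no axiom. The codes of Section~\ref{sec:E} are defined by
induction-recursion~\cite{Dyb00}. Univalence and set quotients occur
only in the supplementary Proposition~\ref{prop:others}, whose
statement needs them.

A \emph{section} of a family $F$ over $X$ is a function
$s : \prod_x F\,x$. A \emph{retraction} is a map with a given right
inverse. A map $j$ is an \emph{embedding} if each type
$j^{-1}(x) :\equiv \Sigma_d\,(j\,d = x)$ is a proposition. For maps of
sets this is injectivity. If $X$ is a set, the inclusion of each fiber
$F\,x$ into $\Sigma F$ is injective.

A point $x$ is \emph{isolated} if $x = x'$ is decidable for all $x'$,
and a type is \emph{discrete} if all its points are isolated. If $f$
is injective and $f\,x$ is isolated, then so is $x$. The principle
$\WLPO$ says that it is decidable whether a binary sequence is
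constantly~$1$. Following~\cite{Esc26}, a \emph{limit point} is a
point whose isolatedness implies $\WLPO$. A type $X$ is \emph{totally
separated} if any two points on which all maps $X \to \Two$ agree are
equal. A \emph{complemented subset} of $X$ is the set of roots of a
map $X \to \Two$, and \emph{non-empty} means not empty.

\subsection{Density}

A map $j : D \to X$ is \emph{dense} if $\neg\neg\,j^{-1}(x)$ for all
$x : X$. This says that its image has empty complement, and is called
extreme density in~\cite{Esc26}. A statement $P$ is \emph{stable} if
$\neg\neg P \to P$. Negations and equations in $\Two$ are stable, and
stability is preserved by conjunction, by universal quantification,
and by adding an arbitrary hypothesis.

\begin{lemma}
\label{lem:dense}
Let $j : D \to X$ be dense and let $P\,x$ be stable for all $x$. If
$P\,(j\,d)$ holds for all $d$, then $P\,x$ holds for all $x$.
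\end{lemma}

\begin{proof}
If $\neg P\,x$, then $j^{-1}(x)$ is empty. Hence $\neg\neg P\,x$.
\end{proof}

\begin{example}
\label{ex:NInf}
The set $\NInf$ consists of the $u : \Cantor$ with $u_{n+1} \le u_n$
for all $n$. It contains $\underline n = 1^n0^\omega$ and
$\infty = 1^\omega$, and we have embeddings
\[
  \fin : \N \to \NInf, \qquad \iota_1 : \N + \One \to \NInf
\]
given by $\fin\,n = \iota_1(\inl\,n) = \underline n$ and
$\iota_1(\inr\,\star) = \infty$. We have $u = \underline n$ precisely
when the first zero of $u$ is at position $n$. So $\underline n$ is
isolated. Also, a point different from every $\underline n$ has all
digits equal to $1$, by induction on the position, and so $\iota_1$ is
dense.

The map $\alpha \mapsto (n \mapsto \min_{k \le n}\alpha_k)$ is a
retraction $\Cantor \to \NInf$. It sends $\alpha$ to $\infty$
precisely when $\alpha$ is constantly $1$. Hence $\infty$ is isolated
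if and only if $\WLPO$ holds.
\end{example}

\subsection{Tight ordinals}

A point is \emph{accessible} for a relation $<$ if, inductively, all
its predecessors are. The relation is \emph{well-founded} if all
points are accessible, and then it is irreflexive. It is
\emph{extensional} if points with the same predecessors are equal. An
\emph{ordinal} is a set with a proposition valued, transitive,
well-founded, extensional relation~\cite[Section~10.3]{HoTT}. We write
\[
  x \le x' \;:\equiv\; \neg\,(x' < x).
\]
A \emph{top} is a point $t$ with $x \le t$ for all $x$. An ordinal is
\emph{trichotomous} if $x < x'$ or $x = x'$ or $x' < x$ for all
$x,x'$. Examples are $\Zero$, $\One$, $\Two$, $\N$ and $\N+\One$ with
their usual orders.

Call a relation \emph{tight} if $x \le x'$ and $x' \le x$ imply
$x = x'$. This is the condition known in constructive order theory as
connectedness~\cite{nLab}, a name we avoid because of its topological
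meaning. Trichotomous ordinals are tight and discrete, and a tight
ordinal has at most one top.

\begin{lemma}
\label{lem:tight}
A type with a proposition valued, transitive, well-founded, tight
relation is an ordinal.
\end{lemma}

\begin{proof}
Two points with the same predecessors are incomparable by
irreflexivity, and hence equal. Incomparability is a reflexive,
proposition valued relation that implies equality, and a type with
such a relation is a set~\cite[Theorem~7.2.2]{HoTT}.
\end{proof}

\begin{example}
\label{ex:NInf-ord}
The set $\NInf$ is a tight ordinal under
\[
  u < v \;:\equiv\; \Sigma_{n:\N}\,(u = \underline n) \times (v_n = 1),
\]
and $\iota_1$ preserves the order.
\end{example}

\begin{proof}
The relation is proposition valued because $u$ determines $n$. We have
$\underline n < \infty$, and $\underline m < \underline n$ holds
precisely when $m < n$. Transitivity follows because the sequences are
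decreasing. Every predecessor has the form $\underline n$, and these
points are accessible by induction on $n$. Finally, if $u$ and $v$
agree before position $n$, and $u_n = 0$ and $v_n = 1$, then
$u = \underline n < v$. So incomparable points agree at every
position, by induction and symmetry.
\end{proof}

Sums always carry the \emph{lexicographic} order: $(x,a) < (x',a')$
means that $x < x'$, or that $x = x'$ and $a < a'$ after transport
along this identification. The ordered type $X \times Y$ is the sum
over $X$ of a constant family, and $Y_0 + Y_1$ is $\Sigma_{i:\Two}Y_i$.

\begin{lemma}
\label{lem:orders}
\leavevmode
\begin{enumerate}
\item If $X$ and all $F\,x$ are tight ordinals, then so is $\Sigma F$.
  If they are trichotomous, then so is $\Sigma F$.
\item Let $(Y_w)_{w:P}$ be ordinals indexed by a proposition $P$. Then
  $\prod_w Y_w$ is an ordinal under
  $f < g :\equiv \Sigma_w\,(f\,w < g\,w)$, and it is tight if all
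  $Y_w$ are. Evaluation at any $w : P$ is an order isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two cases of the order are propositions, as $X$ is a set, and
they exclude each other by irreflexivity. Transitivity holds by cases.
As usual, $(x,a)$ is accessible by an outer induction on $x$, which
covers the predecessors with smaller first coordinate, and an inner
induction on $a$, which covers the others. If $(x,a)$ and $(x',a')$
are incomparable, then so are $x$ and $x'$. So we may take $x'$ to be
$x$, and then $a$ and $a'$ are incomparable and hence equal. Now apply
Lemma~\ref{lem:tight}. For trichotomy, compare the first coordinates
and, if they are equal, the second ones.

(2) The product is a set, and the relation is a sum of propositions
over a proposition. A point $w : P$ makes $P$ contractible, which
gives the last claim. Each remaining property can be proved with such
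a $w$ in hand, and so is inherited from $Y_w$. For transitivity, the
hypothesis $f < g$ supplies $w$. For the accessibility of $g$, we must
show that each $f < g$ is accessible, and again $w$ is supplied.
Extensionality and tightness ask for an equation $f = g$, which can be
checked at each $w$.
\end{proof}

\section{Searching along a section}
\label{sec:search}

\subsection{Least witnesses}

\begin{definition}
Let $X$ be a type with a relation $<$. A point $x_0$ is a \emph{least
witness} for $p : X \to \Two$ if, for all $x : X$,
\begin{equation}
\label{eq:witness}
  p\,x = 0 \;\to\; (p\,x_0 = 0) \times (x_0 \le x).
\end{equation}
We say that $X$ \emph{has least witnesses} if every $p$ has one.
\end{definition}

Statement~\eqref{eq:witness} is stable. As in~\cite{Esc26}, we say
that $X$ \emph{has infima of complemented subsets} if the roots of
each $p$ have a greatest lower bound for $\le$ which is itself a root
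whenever $p$ has one. The \emph{least element property} says that
every non-empty complemented subset has a least element.

\begin{lemma}
\label{lem:inf}
An ordinal with a top and least witnesses is compact, has infima of
complemented subsets, and has the least element property.
\end{lemma}

\begin{proof}
Let $x_0$ be a least witness for $p$. If $p\,x_0 = 0$, then $x_0$ is a
least root, and hence an infimum of the roots. If $p\,x_0 = 1$, then
there is no root, and the top is an infimum. Non-emptiness excludes
the second case.
\end{proof}

\begin{lemma}[Escard\'o~\cite{Esc13}]
\label{lem:NInf}
The ordinal $\NInf$ has least witnesses.
\end{lemma}

\begin{proof}
Given $p$, put $e_n = \min_{k \le n} p\,\underline k$. By
Lemma~\ref{lem:dense}, it suffices to check~\eqref{eq:witness} for
$x_0 = e$ at the points $\underline n$ and $\infty$. If
$p\,\underline n = 0$, then $e = \underline m$ for the least $m \le n$
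with $p\,\underline m = 0$, so that $p\,e = 0$ and
$e \le \underline n$. Suppose that $p\,\infty = 0$. Certainly
$e \le \infty$. If $p\,e = 1$, then no $\underline n$ is a root, by
the previous case, and so $e = \infty$, a contradiction. Hence
$p\,e = 0$.
\end{proof}

\subsection{Sums}

\begin{lemma}[Search along a section]
\label{lem:section}
Let $F$ be a family of ordinals over an ordinal $X$, let $j : D \to X$
be dense, and let $p : \Sigma F \to \Two$. Suppose that
\begin{enumerate}
\item $s$ is a section of $F$ such that $s\,(j\,d)$ is a least witness
  for $p\,(j\,d,-)$ for every $d : D$, and
\item $x_0$ is a least witness for $x \mapsto p\,(x,s\,x)$.
\end{enumerate}
Then $(x_0,s\,x_0)$ is a least witness for $p$.
\end{lemma}

\begin{proof}
We must show, for each $x$, that~\eqref{eq:witness} holds at all
points $(x,a)$. This is stable, so by Lemma~\ref{lem:dense} we may
take $x$ to be $j\,d$. Let $p\,(x,a) = 0$. The first hypothesis gives
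$p\,(x,s\,x) = 0$ and $s\,x \le a$. The second then gives
$p\,(x_0,s\,x_0) = 0$ and $x_0 \le x$. Finally,
$(x,a) < (x_0,s\,x_0)$ would mean that $x < x_0$, or that $x = x_0$
and $a < s\,x$, and both have just been excluded.
\end{proof}

\begin{definition}[Extension]
\label{def:ext}
The \emph{extension} of a family of ordinals $(Y_d)_{d:D}$ along an
embedding $j : D \to X$ is the family
\[
  \textstyle (Y/j)\,x \;:\equiv\; \prod_{(d,r) : j^{-1}(x)} Y_d ,
\]
ordered as in Lemma~\ref{lem:orders}(2). We identify $(Y/j)(j\,d)$
with $Y_d$ by evaluation at $(d,\mathrm{refl})$. For
$y : \prod_d Y_d$, we define a section $\hat y$ of $Y/j$ by
\[
  \hat y\,x\,(d,r) :\equiv y_d,
  \qquad\text{so that}\qquad
  \hat y\,(j\,d) = y_d .
\]
\end{definition}

\begin{theorem}
\label{thm:search}
Let $X$ be an ordinal with least witnesses.
\begin{enumerate}
\item If $j : D \to X$ is a dense embedding and the ordinals $Y_d$
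  have least witnesses, then so does $\Sigma\,(Y/j)$.
\item If the ordinal $Y$ has least witnesses, then so does
  $X \times Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $p$, apply Lemma~\ref{lem:section}. For~(1), let $y_d : Y_d$ be
a least witness for $p\,(j\,d,-)$ and take $s = \hat y$. For~(2), take
$j = \id$ and let $s\,x$ be a least witness for $p\,(x,-)$.
\end{proof}

\section{Compactifications of ordinals}
\label{sec:comp}

The following definition lists what we carry through the inductions on
codes.

\begin{definition}
A \emph{compactification} is a map $\iota : D \to X$ with an
\emph{indicator} $\ell : D \to \Two$ such that
\begin{enumerate}
\item[(C1)] $D$ is a trichotomous ordinal with a top and a retract of
  $\N$, and $X$ is a tight ordinal,
\item[(C2)] $\iota$ is dense and preserves the order,
\item[(C3)] $X$ has least witnesses,
\item[(C4)] $\iota\,d$ is isolated if and only if
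  $(\ell\,d = 1 \to \WLPO)$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:comp}
For every compactification $\iota : D \to X$,
\begin{enumerate}
\item $D$ is a trichotomous, hence discrete, ordinal with a top, and a
  retract of $\N$,
\item $X$ is a compact ordinal with a top, infima of complemented
  subsets and the least element property,
\item $\iota$ is a dense embedding that preserves and reflects the
  order,
\item $\iota\,d$ is isolated if $\ell\,d = 0$ and a limit point if
  $\ell\,d = 1$, so that its isolatedness is decidable if $\neg\WLPO$
  holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (1) and (4) are immediate from (C1) and (C4). For~(3), compare
$d$ and $d'$ by trichotomy. The three cases give
$\iota\,d < \iota\,d'$, $\iota\,d = \iota\,d'$ and
$\iota\,d' < \iota\,d$ respectively, and these exclude each other. So
$\iota$ is injective and reflects the order. For~(2), let $t$ be the
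top of $D$. Then $\iota\,d \le \iota\,t$ for all $d$ by reflection,
and so $\iota\,t$ is a top by Lemma~\ref{lem:dense}. Now apply
Lemma~\ref{lem:inf}.
\end{proof}

\begin{examples}
\label{ex:base}
\leavevmode
\begin{enumerate}
\item The identities of $\One$ and $\Two$ are compactifications with
  indicator $0$. A least witness for $p : \Two \to \Two$ is $p\,0$.
\item The map $\iota_1 : \N+\One \to \NInf$ is a compactification with
  $\ell\,(\inl\,n) = 0$ and $\ell\,(\inr\,\star) = 1$, by
  Examples~\ref{ex:NInf} and~\ref{ex:NInf-ord} and
  Lemma~\ref{lem:NInf}.
\end{enumerate}
\end{examples}

\begin{theorem}[Sums of compactifications]
\label{thm:sum}
Let $\iota : D \to X$ and $\iota_d : C_d \to Y_d$, for $d : D$, be
compactifications with indicators $\ell$ and $\ell_d$. Let $F$ be
either
\begin{enumerate}
\item[(a)] the family $Y/\iota$, or
\item[(b)] the constant family over $X$ with value $Y$, when all the
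  $Y_d$ are one ordinal $Y$.
\end{enumerate}
Then the map $\iota' : \Sigma C \to \Sigma F$ is a compactification,
where
\[
  \iota'(d,c) = (\iota\,d,\ \iota_d\,c), \qquad
  \ell'(d,c) = \max(\ell\,d,\ \ell_d\,c).
\]
\end{theorem}

\begin{proof}
(C1) Both sums are ordinals of the required kind by
Lemma~\ref{lem:orders}. A top of $\Sigma C$ is the top $t$ of $D$
paired with the top of $C_t$. If $\rho : \N \to D$ and
$\rho_d : \N \to C_d$ are retractions, then so is
$(m,n) \mapsto (\rho\,m,\ \rho_{\rho\,m}\,n)$, a preimage being found
one coordinate at a time, and $\N \times \N \simeq \N$.

(C2) The two cases of the lexicographic order are preserved by $\iota$
and by $\iota_d$ respectively. The double negation of ``$(x,a)$ has a
preimage'' is stable. So by two uses of Lemma~\ref{lem:dense} we may
take $x$ to be $\iota\,d$ and then $a$ to be $\iota_d\,c$, and $(d,c)$
is a preimage.

(C3) This is Theorem~\ref{thm:search}.

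(C4) By the definition of $\ell'$, it suffices to show, for $b : Y_d$,
that $(\iota\,d,b)$ is isolated if and only if both $\iota\,d$ and $b$
are. If they are, we decide equality with $(\iota\,d,b)$ one
coordinate at a time, using that $X$ is a set. Conversely, let
$(\iota\,d,b)$ be isolated. Then $b$ is isolated, as the inclusion of
its fiber is injective. The map $x \mapsto (x,s\,x)$ is injective for
any section $s$, and so $\iota\,d$ is isolated provided some section
has $s\,(\iota\,d) = b$. In case~(b), take the constant section. In
case~(a), take $\hat y$, where $y_d = b$ and $y_{d'}$ is the top of
$Y_{d'}$ for $d' \ne d$. This defines $y$ because $D$ is a discrete
set.
\end{proof}

Case~(a) with $\iota = \id_\Two$ shows that a binary sum of
compactifications is a compactification, since $Y/\id$ is identified
with $Y$.

\section{Ordinals from Brouwer codes}
\label{sec:brouwer}

\subsection{The discrete and the compact interpretation}

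\begin{definition}
\emph{Brouwer codes} are generated by a code $\bZ$, a code $\bS\,b$
for each code $b$, and a code $\bL\,b$ for each sequence $b$ of codes.
Define
\begin{align*}
  \Delta\bZ &= \One, & \K\bZ &= \One,\\
  \Delta(\bS\,b) &= \Delta b + \One, & \K(\bS\,b) &= \K b + \One,\\
  \Delta(\bL\,b) &= \Sigma_{\N+\One}\,\big((\Delta\circ b)/\inl\big), &
  \K(\bL\,b) &= \Sigma_{\NInf}\,\big((\K\circ b)/\fin\big).
\end{align*}
In the last line the fibers over $\inr\,\star$ and $\infty$ are empty
products, and hence singletons. The map
$\iota_b : \Delta b \to \K b$ is given by
\[
  \iota_{\bZ} = \id, \qquad
  \iota_{\bS\,b} = \iota_b + \id, \qquad
  \iota_{\bL\,b}(\inl\,n,d) = (\underline n,\ \iota_{b\,n}\,d),
\]
where $\iota_{\bL\,b}$ sends the point over $\inr\,\star$ to the point
over $\infty$. The indicator $\ell_b$ is $0$ on $\Delta\bZ$ and at the
point added by $\bS$, is $1$ at the point added by $\bL$, and is
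inherited from the subcodes elsewhere.
\end{definition}

In~\cite{Esc26}, $\Delta b$ and $\K b$ are written
$\sem b_{\Sigma_1}$ and $\sem b_{\Sigma^1}$.

\begin{lemma}
\label{lem:retract}
Let $j : D \to X$ be an embedding whose values are isolated, and let
each $Y_d$ have a given point. Then $(x,y) \mapsto (x,\hat y\,x)$ is a
retraction $X \times \prod_d Y_d \to \Sigma\,(Y/j)$.
\end{lemma}

\begin{proof}
Given $(x,f)$, decide $j\,d = x$ for each $d$. Put $y_d = f\,(d,r)$ if
we get $r : j\,d = x$, and let $y_d$ be the given point otherwise. For
any $(d,r') : j^{-1}(x)$ the first case applies, with $r = r'$, the
type $j\,d = x$ being a proposition because $j\,d$ is isolated
(Hedberg's argument~\cite[Section~7.2]{HoTT}; below, $X$ is always a
set). Hence $\hat y\,x\,(d,r') = f\,(d,r')$, and so $\hat y\,x = f$.
\end{proof}

\begin{theorem}
\label{thm:brouwer}
For every Brouwer code $b$,
\begin{enumerate}
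\item $\iota_b : \Delta b \to \K b$ is a compactification with
  indicator $\ell_b$, and so has all the properties of
  Proposition~\ref{prop:comp},
\item $\K b$ is a retract of $\Cantor$ and is totally separated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By induction on $b$. At $\bZ$ we have $\id_\One$, and at $\bS$ a
binary sum. At $\bL\,b$, apply Theorem~\ref{thm:sum}(a) to $\iota_1$,
with $\iota_{b\,n}$ over $\inl\,n$ and $\id_\One$ over $\inr\,\star$.
The resulting domain has the same fibers as $\Delta(\bL\,b)$. The
fiber of the resulting codomain over $u$ differs from that of
$\K(\bL\,b)$ only by factors $\One$ indexed by $\infty = u$, and
dropping them is an order isomorphism. Under these identifications
$\iota'$ and $\ell'$ are $\iota_{\bL\,b}$ and $\ell_{\bL\,b}$.

(2) The retracts of $\Cantor$ are pointed and include $\One$, $\Two$
and $\NInf$. They are closed under retracts, and also under binary and
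countable products, because
$\Cantor \times \Cantor \simeq \Cantor \simeq (\Cantor)^\N$. By
Lemma~\ref{lem:retract} for $\id_\Two$ and for $\fin$, the types
$\K(\bS\,b)$ and $\K(\bL\,b)$ are retracts of
\[
  \Two \times (\K b \times \One)
  \qquad\text{and}\qquad
  \textstyle\NInf \times \prod_n \K(b\,n)
\]
respectively. So every $\K b$ is a retract of $\Cantor$, by induction.
In particular it has an injection into $\Cantor$, whose digits are
boolean functions that separate its points.
\end{proof}

\subsection{Two further interpretations}

Theorem~6.7 of~\cite{Esc26} also covers two auxiliary interpretations,
which we include for completeness. Both read $\bS$ as adding $\One$.
The first, $\sem-_\Sigma$, reads $\bZ$ as $\Zero$ and $\bL$ as the sum
over $\N$. The second, $\sem-_{\sup^1}$, reads $\bZ$ as $\One$ and
$\bL$ as $Y \mapsto \sup\,(Y/\fin)$. Its definition relies on the fact
that, under univalence and set quotients, every small family $F$ of
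ordinals has a supremum, which is a quotient of
$\Sigma F$~\cite[Theorem~5.8 and its proof]{dJE23}.

\begin{proposition}
\label{prop:others}
For every Brouwer code $b$, the ordinal $\sem b_\Sigma$ is
trichotomous and the ordinal $\sem b_{\sup^1}$ is compact.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:orders}(1) by induction.
For the second, we define dense maps
$q_b : \K b \to \sem b_{\sup^1}$. Take $q_\bZ = \id$ and
$q_{\bS\,b} = q_b + \id$. At $\bL\,b$, put
$Y_n = \sem{b\,n}_{\sup^1}$. Applying $q_{b\,n}$ in each factor gives
a map $\K(\bL\,b) \to \Sigma\,(Y/\fin)$. It is $q_{b\,n}$ over
$\underline n$ and a map of singletons over $\infty$, and so it is
dense by two uses of Lemma~\ref{lem:dense}. Its composite with the
quotient map is dense too, and is our $q_{\bL\,b}$. Now, given $p$,
search $\K b$ for a root of $p \circ q_b$. If there is one, we get a
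root of $p$. Otherwise $p$ is constantly $1$ by Lemma~\ref{lem:dense}.
\end{proof}

\section{Ordinals from inductive-recursive codes}
\label{sec:E}

\subsection{The two interpretations}

\begin{definition}
The type $\E$ of codes and the ordered types $\Delta\nu$ are defined
together by the first two columns below, where
$\nu,\nu_0,\nu_1 : \E$ and $A : \Delta\nu \to \E$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\toprule
\text{code} & \Delta & \K & \iota \\
\midrule
\code\One & \One & \One & \id \\
\code{\omega{+}\One} & \N+\One & \NInf & \iota_1 \\
\nu_0 \mathbin{\code+} \nu_1 & \Delta\nu_0 + \Delta\nu_1
  & \K\nu_0 + \K\nu_1 & \iota_{\nu_0} + \iota_{\nu_1} \\
\nu_0 \mathbin{\code\times} \nu_1 & \Delta\nu_0 \times \Delta\nu_1
  & \K\nu_0 \times \K\nu_1 & \iota_{\nu_0} \times \iota_{\nu_1} \\
\code\Sigma\,\nu\,A & \Sigma\,(\Delta\circ A)
  & \Sigma\,\big((\K\circ A)/\iota_\nu\big)
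  & (d,c) \mapsto (\iota_\nu\,d,\ \iota_{A\,d}\,c) \\
\bottomrule
\end{array}
\]
The indicator $\ell_\nu$ is that of Examples~\ref{ex:base} in the
first two rows, that of the relevant summand in the third, and the
maximum of the indicators of the two coordinates in the last two.
\end{definition}

The last row needs $\iota_\nu$ to be an embedding. So the last two
columns are defined by recursion on the code simultaneously with the
proof of the following theorem.

\begin{theorem}
\label{thm:E}
For every $\nu : \E$, the map $\iota_\nu : \Delta\nu \to \K\nu$ is a
compactification with indicator $\ell_\nu$, and so has all the
properties of Proposition~\ref{prop:comp}.
\end{theorem}

\begin{proof}
By induction on $\nu$. The first two rows are Examples~\ref{ex:base}.
The third is Theorem~\ref{thm:sum}(a) over $\id_\Two$, the fourth is
Theorem~\ref{thm:sum}(b) over $\iota_{\nu_0}$, and the fifth is
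Theorem~\ref{thm:sum}(a) over $\iota_\nu$.
\end{proof}

The proof of Theorem~\ref{thm:brouwer}(1) used only the operations in
this table. So, up to order isomorphism, the compactification denoted
by a Brouwer code is also denoted by a code in $\E$.

\subsection{Constructive taboos}

As shown in~\cite{Esc26}, neither interpretation can be proved to have
the good properties of the other. We recall the short argument.

\begin{proposition}
For either system of codes, each of the following is equivalent to
$\LPO$:
\begin{enumerate}
\item every $\iota_c$ is an equivalence,
\item every $\Delta c$ is compact,
\item every $\Delta c$ has the least element property.
\end{enumerate}
If every $\K c$ is discrete, and in particular if every $\K c$ is
trichotomous, then $\WLPO$ holds.
\end{proposition}

\begin{proof}
Under $\LPO$, a point of $\NInf$ has a first zero or is $\infty$, and
so has a preimage under $\iota_1$. In Theorem~\ref{thm:sum}, if all
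points have preimages under $\iota$ and the $\iota_d$, then the same
holds for $\iota'$, one coordinate at a time. So $\LPO$ implies~(1) by
induction. Item~(1) makes $\iota_c$ an order isomorphism, and hence
implies (2) and~(3).

Conversely, $\iota_1$ is denoted by $\bL(n \mapsto \bZ)$ and by
$\code{\omega{+}\One}$. To search $\alpha : \N \to \Two$ under~(2),
extend it to $\N+\One$ with value $1$ at the top. Under~(3), extend it
with value $0$ and take the least root. This is either a root of
$\alpha$ or the top, in which case $\alpha$ has no root. Finally, if
$\NInf$ is discrete, then $\infty$ is isolated, which gives $\WLPO$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Summary of the simplifications}

Table~\ref{tab:compare} shows what replaces each ingredient of the
original proof. The last three rows all come from the section $\hat y$
of Definition~\ref{def:ext}. In addition, injectivity and order
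reflection follow from trichotomy in Proposition~\ref{prop:comp}, and
so need no closure lemmas of their own.

\begin{table}[htbp]
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\footnotesize
\begin{tabular}{L{2.4cm}L{5.5cm}L{3.5cm}}
\toprule
Property & In \cite{Esc26} & Here \\
\midrule
Sums are extensional
 & separate proofs for constant families, trichotomous bases and topped
   fibers (Lemmas 5.12, 5.16, 5.19)
 & tightness (Lemma~\ref{lem:orders}) \\
\midrule
Compactness and infima
 & micro-Tychonoff (Theorem 4.27), its version for infima
   (Theorem 6.31), and closure of both properties under sums
 & search along a section (Lemma~\ref{lem:section}) \\
\midrule
Limit points
 & compactness of all fibers of the extension (Lemma 4.20,
   Theorem 4.27)
 & a section through the point (Theorem~\ref{thm:sum}) \\
\midrule
Retract of $\Cantor$, total separatedness
 & corecursive coding of delayed sequences (Lemmas 4.36, 4.37), and
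   separation in sums over $\NInf$ (Lemma 3.14)
 & a retraction from a product (Lemma~\ref{lem:retract}) \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Scope and formalization}

The paper~\cite{Esc26} also develops a general theory of compact and
totally separated types, compares the interpretations under excluded
middle, and gives several counterexamples. These results are not
needed for the theorems above, and we have not revisited them. The
original proofs are formalized in Agda, whereas those given here have
not been checked by machine.

\end{document}
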